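\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RB}{\mathbb{R}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Bott vanishing for the holonomy groupoid, one orbit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of MacDonald's extension of Bott's vanishing theorem to the full transverse frame holonomy groupoid of a foliation. The simplicial connection built from a Bott connection restricts to zero over each orbit, and the theorem follows from this by the pigeonhole principle. No formula for the simplicial curvature is needed, and no coordinates on the groupoid. The same argument yields the characteristic map on the truncated Weil algebra and its independence, in cohomology, of the Bott connection.
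\end{abstract}

\section{Introduction}

The secondary characteristic classes of a foliation owe their existence to Bott's vanishing theorem \cite{bott1,bott2}. If $(M,\FF)$ has codimension $q$, then its normal bundle $N=TM/T\FF$ carries connections which are flat along the leaves, and a product of more than $q$ curvature components of such a connection is zero. Kamber and Tondeur \cite{kt} extended this to general foliated bundles.

One would like these classes to live on the holonomy groupoid $\GG$ rather than on $M$. Crainic and Moerdijk \cite[Theorem 2]{cm} achieved this in a \v{C}ech--de Rham complex built from transversals. Transversals have dimension $q$, and vanishing there comes from a count of degrees. That count is not available for the full groupoid, whose space of composable $k$-tuples has dimension $\dim M+k\dim\FF$.

The full groupoid was treated by MacDonald \cite{mac}. Assume that $N$ is oriented, let $\Fr^{+}(N)$ be its bundle of positive frames, and put $\GG_{1}=\GG\ltimes\Fr^{+}(N)$. The Chern--Weil theory of \cite{dupont,ltx} assigns to a connection form $\alpha$ on $\Fr^{+}(N)$ a cochain map $\psi_{\alpha}$ from the Weil algebra to the de Rham complex $\Omega^{*}(\GG_{1}^{(*)})$. The main theorem of \cite{mac} is the following.

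\begin{thm}[MacDonald]\label{main}
Let $\alpha$ be the connection form of a Bott connection on $N$. If $P$ is a homogeneous invariant polynomial on $\mathfrak{gl}(q,\RB)$ of degree greater than $q$, then the cochain $\psi_{\alpha}(P)$ is zero. That is, the image of the invariant polynomials vanishes in total degree greater than $2q$.
\end{thm}

Its purpose is to give access to the secondary classes.

\begin{thm}[MacDonald]\label{char}
For $\alpha$ as above, $\psi_{\alpha}$ induces a cochain map
\[
\underline{WO}_{q}\longrightarrow\Omega^{*}\big(\GG_{1}^{(*)}/\SO(q,\RB)\big)
\]
on the truncated Weil algebra. The resulting map on cohomology is the same for all Bott connections.
\end{thm}

The proof in \cite[Section 3]{mac} is a local computation. It constructs charts on the spaces $\GG_{1}^{(k)}$, expresses their vertex maps through holonomy transformations, splits off the Maurer--Cartan form, and expands the simplicial curvature into five terms. It then counts the transverse differentials that survive integration over the simplex.

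We replace that computation with one observation: \emph{all the vertices of a string of composable arrows lie in the same orbit}. A Bott connection form is zero on each orbit. The simplicial connection, which averages that form over the vertices, is therefore zero on the submanifold of strings in a given orbit. This submanifold has codimension $q$ in the horizontal directions, which is too small for a product of $q+1$ curvature components to survive.

Passing from flatness in codimension $q$ to vanishing is Bott's idea, and Lemma \ref{count} below is a pointwise version of it for which we claim no originality. Our contribution is to apply it directly to the strings in one orbit. We do not need to make the nerve into a foliated bundle and appeal to \cite{kt}, nor do we use any other vanishing theorem or any result of \cite{mac}.

Section \ref{background} recalls the definitions needed to state the two theorems, and Section \ref{proofs} proves them. We do not revisit the application to the Godbillon--Vey cyclic cocycle in \cite[Section 4]{mac}.

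\section{Background}\label{background}

Throughout, $(M,\FF)$ is a transversely oriented foliated manifold of codimension $q\geq1$, and we write $G=\GL^{+}(q,\RB)$ and $K=\SO(q,\RB)$. Manifolds built from $\GG$ need only be locally Hausdorff. For a form $\eta$ and an immersed submanifold $S$, we write $\eta|_{S}$ for the pullback of $\eta$ to $S$.

\subsection{The Weil algebra}

Let $A$ be a connection form on a principal $G$-bundle $Q$. Its curvature $R=dA+A\wedge A$ is \emph{horizontal}: $R(X,Y)$ depends only on the components of $X$ and $Y$ in $\ker A$ \cite[Chapter II, Theorem 5.2]{kn}.

The \textbf{Weil algebra} $W$ is the free graded-commutative algebra on the entries of two $q\times q$ matrices $\omega$ and $\Omega$, of degrees $1$ and $2$, with
\[
d\omega=\Omega-\omega^{2},\qquad d\Omega=\Omega\omega-\omega\Omega.
\]
Substituting $A$ for $\omega$ and $R$ for $\Omega$ gives a homomorphism of differential graded algebras
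\[
W\rightarrow\Omega^{*}(Q),\qquad w\mapsto w(A),
\]
which is natural under pullback. It sends $K$-basic elements (those which are $K$-invariant and killed by contraction with the Lie algebra of $K$) to forms on $Q/K$. An invariant polynomial $P$ of degree $m$ is identified with the basic element $P(\Omega)\in W$ of degree $2m$. We let
\[
\JJ\subset W
\]
be the ideal generated by all products of $q+1$ entries of $\Omega$.

Let $WO_{q}=\Lambda(h_{i}:i\leq q\text{ odd})\otimes\RB[c_{1},\dots,c_{q}]$, where $\deg h_{i}=2i-1$, $\deg c_{i}=2i$, $dh_{i}=c_{i}$ and $dc_{i}=0$. The standard formulae \cite{gue}
\[
c_{i}\mapsto\Tr(\Omega^{i}),\qquad
h_{i}\mapsto i\int_{0}^{1}\Tr\Big(\omega_{s}\big(t\Omega_{s}+\Omega_{o}+(t^{2}-1)\omega_{s}^{2}\big)^{i-1}\Big)\,dt,
\]
in which $s$ and $o$ mark symmetric and antisymmetric parts, define a homomorphism of differential graded algebras from $WO_{q}$ to the $K$-basic part of $W$. The \textbf{truncated Weil algebra} $\underline{WO}_{q}$ is the quotient of $WO_{q}$ by the ideal generated by the monomials in the $c_{i}$ of degree greater than $2q$. This ideal is mapped into $\JJ$.

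\subsection{Bott connections and orbits}

A connection $\nabla$ on $N$ is a \textbf{Bott connection} if $\nabla_{X}\overline{Y}=\overline{[X,Y]}$ for all vector fields $X,Y$ with $X$ leafwise, the bar denoting projection to $N$.

The holonomy groupoid $\GG$ \cite{wink} acts on $\Fr^{+}(N)$ by the derivatives of holonomy transformations, and this action commutes with that of $G$. Its orbits are the leaves of the usual lift of $\FF$ to $\Fr^{+}(N)$. The plaques of the lift are the sets $\{e(x,z)g\}$ with $z$ and $g\in G$ fixed, where $(x,z)$ is a transversely oriented foliated chart and $e=(\overline{\partial_{z^{1}}},\dots,\overline{\partial_{z^{q}}})$. In particular, each orbit has codimension $q+\dim G$.

Since $[\partial_{x^{a}},\partial_{z^{b}}]=0$, the frames $eg$ are parallel along plaques for every Bott connection. Its connection form $\alpha$ therefore satisfies
\begin{equation}\label{bott}
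\alpha|_{L}=0\qquad\text{for every orbit }L\subset\Fr^{+}(N).
\end{equation}
This is the property by which Bott connection forms are defined in \cite{mac}, and it is the only one we use. We also recall that a smooth map whose image lies in a leaf is smooth as a map into that leaf \cite[Theorem 1.62]{warner}.

\subsection{The Chern--Weil map of the frame groupoid}

Let $\GG_{1}^{(k)}$ be the manifold of strings
\[
\phi_{0}\xleftarrow{\,u_{1}\,}\phi_{1}\xleftarrow{\,u_{2}\,}\cdots\xleftarrow{\,u_{k}\,}\phi_{k},
\qquad u_{i}\in\GG,\quad\phi_{i}\in\Fr^{+}(N),\quad\phi_{i-1}=u_{i}\cdot\phi_{i}.
\]
It is the principal $G$-bundle over $\GG^{(k)}$ obtained by pulling back $\Fr^{+}(N)$ along the submersion sending $(u_{1},\dots,u_{k})$ to the source of $u_{k}$. The \textbf{vertex maps}
\[
p_{i}:\GG_{1}^{(k)}\rightarrow\Fr^{+}(N),\qquad 0\leq i\leq k,
\]
which return $\phi_{i}$, are $G$-equivariant, and $p_{k}$ is a submersion by the description just given. For $k=0$ we have $\GG_{1}^{(0)}=\Fr^{+}(N)$, and $p_{0}$ is the identity.

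The face map $\epsilon_{i}:\GG_{1}^{(k)}\rightarrow\GG_{1}^{(k-1)}$ deletes $\phi_{i}$, composing the adjacent arrows when $0<i<k$. The \textbf{de Rham complex} $\Omega^{*}(\GG_{1}^{(*)})$ \cite{bss} has total differential $\delta=(-1)^{k}d+\sum_{i}(-1)^{i}\epsilon_{i}^{*}$ on $\Omega^{*}(\GG_{1}^{(k)})$. Its $K$-basic elements form the subcomplex $\Omega^{*}(\GG_{1}^{(*)}/K)$.

Let $\Delta^{k}$ be the standard simplex, with barycentric coordinates $t_{0},\dots,t_{k}$. A \textbf{simplicial form} is a sequence $\eta$ of forms $\eta^{(k)}$ of a fixed degree on $\Delta^{k}\times\GG_{1}^{(k)}$ such that, on the face $t_{i}=0$, the form $\eta^{(k)}$ restricts to $(\mathrm{id}\times\epsilon_{i})^{*}\eta^{(k-1)}$. By Stokes' theorem, the finite sum $I(\eta)=\sum_{k}\int_{\Delta^{k}}\eta^{(k)}$ satisfies $Id=\delta I$ \cite{dupont}.

Given a connection form $\alpha$ on $\Fr^{+}(N)$, the convex combination
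\begin{equation}\label{simp}
\alpha^{(k)}=\sum_{i=0}^{k}t_{i}\,p_{i}^{*}\alpha
\end{equation}
is a connection form on $\Delta^{k}\times\GG_{1}^{(k)}\rightarrow\Delta^{k}\times\GG^{(k)}$. Setting $t_{i}=0$ deletes the $i$th vertex, so the $\alpha^{(k)}$ make up a simplicial form. The \textbf{Chern--Weil map} \cite{dupont,ltx} is the cochain map
\begin{equation}\label{cw}
\psi_{\alpha}:W\rightarrow\Omega^{*}(\GG_{1}^{(*)}),\qquad
\psi_{\alpha}(w)=\sum_{k}\int_{\Delta^{k}}w(\alpha^{(k)}).
\end{equation}
It preserves $K$-basic elements, and so gives a cochain map $WO_{q}\rightarrow\Omega^{*}(\GG_{1}^{(*)}/K)$.

\section{Vanishing and the characteristic map}\label{proofs}

We begin with the pigeonhole count.

\begin{lemma}\label{count}
Let $A$ be a connection form on a principal $G$-bundle $Q$. Suppose that each point of $Q$ lies on an immersed submanifold $S$ of codimension $q+\dim G$ with $A|_{S}=0$. Then $w(A)=0$ for all $w\in\JJ$.
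\end{lemma}

\begin{proof}
Fix $y\in Q$ and such an $S$ through $y$. Since $A|_{S}=0$, the curvature $R=dA+A\wedge A$ also satisfies $R|_{S}=0$. The horizontal space $\ker A_{y}$ contains $T_{y}S$ and has codimension $\dim G$, so it has a basis with all but $q$ of its members in $T_{y}S$.

As $R$ is horizontal, it suffices to evaluate a product of $q+1$ entries of $R$ on $2q+2$ distinct members of this basis. Each term in the expansion of the wedge product divides these vectors into $q+1$ disjoint pairs, one for each factor. At most $q$ pairs contain a vector outside $T_{y}S$. Some pair therefore lies in $T_{y}S$, and its factor is zero.
\end{proof}

We can now prove vanishing, and we do so before integrating over the simplices.

\begin{thm}\label{vanish}
If $\alpha$ is a Bott connection form, then $w(\alpha^{(k)})=0$ for all $w\in\JJ$ and all $k\geq0$.
\end{thm}

\begin{proof}
For each orbit $L\subset\Fr^{+}(N)$, put
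\[
S_{L}=\Delta^{k}\times p_{k}^{-1}(L).
\]
These sets cover $\Delta^{k}\times\GG_{1}^{(k)}$. Because $p_{k}$ is a submersion, $S_{L}$ is an immersed submanifold of the same codimension as $L$, namely $q+\dim G$. The vertices of a string all lie in one orbit, so every $p_{i}$ maps $p_{k}^{-1}(L)$ into $L$. Hence $\alpha^{(k)}|_{S_{L}}=0$ by \eqref{bott} and \eqref{simp}, and Lemma \ref{count} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $P$ has degree greater than $q$, then $P(\Omega)\in\JJ$. By Theorem \ref{vanish}, every integrand in \eqref{cw} is zero.
\end{proof}

Integration over simplices is not multiplicative on cochains. To pass to $\underline{WO}_{q}$ one therefore needs vanishing on a whole ideal, and not only on polynomials in the $c_{i}$. Theorem \ref{vanish} provides this.

\begin{proof}[Proof of Theorem \ref{char}]
The kernel of $WO_{q}\rightarrow\underline{WO}_{q}$ is mapped into $\JJ$, on which $\psi_{\alpha}$ is zero by Theorem \ref{vanish}. So $\psi_{\alpha}$ descends to $\underline{WO}_{q}$.

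Let $\beta$ be a second Bott connection form, and consider the connection forms
\[
A^{(k)}=(1-\tau)\alpha^{(k)}+\tau\beta^{(k)}\qquad\text{on }[0,1]\times\Delta^{k}\times\GG_{1}^{(k)}.
\]
For $w\in W$, integration over $\tau\in[0,1]$ gives a simplicial form $C(w)$ with $C(w)^{(k)}=\int_{[0,1]}w(A^{(k)})$, which is $K$-basic when $w$ is. Stokes' theorem gives
\[
dC(w)^{(k)}+C(dw)^{(k)}=w(\beta^{(k)})-w(\alpha^{(k)}),
\]
so $IC$ is a cochain homotopy between $\psi_{\alpha}$ and $\psi_{\beta}$. Both $\alpha^{(k)}$ and $\beta^{(k)}$ restrict to zero on each $S_{L}$, and thus $A^{(k)}$ restricts to zero on $[0,1]\times S_{L}$. By Lemma \ref{count}, $C$ vanishes on $\JJ$. The homotopy therefore descends to $\underline{WO}_{q}$ as well.
\end{proof}

\begin{rmk}
The case $k=0$ of Theorem \ref{vanish} is Bott's original theorem, and the proof is the same for every $k$. Holonomy enters only through its orbits, so the argument applies unchanged to the monodromy groupoid. The orientation of $N$ can also be dropped, on using the full frame bundle with $G=\GL(q,\RB)$ and $K=\mathrm{O}(q,\RB)$.
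\end{rmk}

\end{document}
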